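\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\ball}{ball}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\col}[2]{\begin{bmatrix} #1\\ #2\end{bmatrix}}
\newcommand{\row}[2]{\begin{bmatrix} #1 & #2\end{bmatrix}}

\begin{document}

\title[One-Sided Projections on Operator Algebras and TROs]{One-Sided Projections on Operator Algebras and TROs, and Their Stability}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
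Blecher, Smith and Zarikian gave five characterizations of the maps on a $C^*$-algebra which are left multiplication by an orthogonal projection. They asked whether the first of these, which says that left $M$-projections are automatically complete, holds for non-self-adjoint operator algebras. We prove that all five hold for every operator algebra with a left contractive approximate identity, and for every TRO. A right identity does not suffice. We also prove that the characterizations are stable, with absolute constants and optimal exponents. In particular, an idempotent which satisfies the defining identity of a left $M$-projection up to a factor $1+\ep$ is within $C\ep$ of left multiplication by an orthogonal projection, in a suitable faithful representation.
\end{abstract}
\maketitle

\section{Introduction}

Our first aim is to prove the theorem below, which for $C^*$-algebras is the main theorem of Blecher, Smith and Zarikian (\cite{BSZ}, Theorem 1.1).

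\begin{theorem} \label{main}
Let $X \subset B(\fH)$ be either an operator algebra with a left contractive approximate identity, or a TRO. For an idempotent linear map $P:X \to X$, the following are equivalent:
\begin{itemize}
\item[(i)] some projection $e \in B(\fH)$ satisfies $Px = ex$ for all $x \in X$,
\item[(ii)] $\nu_P^c:X \to C_2(X):x \mapsto \col{Px}{x-Px}$ is an isometry,
\item[(iii)] $\tau_P^c:C_2(X) \to C_2(X):\col{x}{y} \mapsto \col{Px}{y}$ is a contraction,
\item[(iv)] $\left\|\row{Px}{y-Py}\right\| = \max\{\|Px\|,\|y-Py\|\}$ for all $x,y \in X$,
\item[(v)] $(Px)^*Px \leq x^*x$ for all $x \in X$,
\item[(vi)] $(Px)^*(y-Py) = 0$ for all $x,y \in X$.
\end{itemize}
They hold if and only if $P$ is a complete left $M$-projection.
\end{theorem}

Here scalars are complex, an \emph{operator algebra} is a closed subalgebra of $B(\fH)$, and a \emph{TRO} is a closed subspace with $XX^*X \subset X$ (that is, a concretely represented Hilbert $C^*$-module). By a \emph{projection} we mean a self-adjoint idempotent operator $p$, and $p^\perp = 1-p$. The space $C_2(X)$ consists of the columns with two entries from $X$. Columns and rows carry the operator norm. Following \cite{BEZ}, $P$ is a \emph{left $M$-projection} if (ii) holds, and a \emph{complete left $M$-projection} if $\nu_P^c$ is a complete isometry. If $X$ is a nondegenerate $C^*$-algebra, the projection in (i) is automatically a multiplier of $X$, so that we do recover the theorem of \cite{BSZ}.

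Beyond $C^*$-algebras, the following was shown in \cite{BSZ}. On an operator algebra with a two-sided contractive approximate identity, $P$ is a complete left $M$-projection if (iv) holds (Corollary 6.5), or if (ii) holds for $2 \times 2$ matrices over $X$ (Corollary 6.8). On a TRO it suffices that (iv) holds for matrices of all sizes (Corollary 6.7). Just before Corollary 6.8, the authors ask whether (ii) alone suffices for operator algebras. Theorem \ref{main} answers this affirmatively when there is a left contractive approximate identity, and Example \ref{right} shows that `left' cannot be changed to `right'. For TROs, the theorem removes the matrices from the hypothesis.

We deduce Theorem \ref{main} from a quantitative statement, which appears to be new even for $C^*$-algebras.

\begin{theorem} \label{stable}
There are absolute constants $\ep_0, C > 0$ with the following property. Let $X$ and $P$ be as in Theorem \ref{main}, let $0 < \ep \leq \ep_0$, and suppose that one of the following holds:
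\begin{itemize}
\item[(ii)$_\ep$] $(1+\ep)^{-1}\|x\| \leq \|\nu_P^c(x)\| \leq (1+\ep)\|x\|$ for all $x \in X$,
\item[(iii)$_\ep$] $\|\tau_P^c\| \leq 1+\ep$,
\item[(iv)$_\ep$] $\left\|\row{Px}{y-Py}\right\| \leq (1+\ep)\max\{\|Px\|,\|y-Py\|\}$ for all $x,y \in X$.
\end{itemize}
Put $\delta = C\ep$ in the first case, and $\delta = C\sqrt{\ep}$ in the other two. Then
\begin{equation} \label{concl1}
\|(Px)^*(y-Py)\| \leq \delta\|x\|\|y\| \qquad (x,y \in X),
\end{equation}
and there are a complete isometry $\sigma:X \to B(\fH_1,\fH_2)$ and a projection $e \in B(\fH_2)$ with
\begin{equation} \label{concl2}
\|\sigma(Px) - e\sigma(x)\| \leq \delta\|x\| \qquad (x \in X).
\end{equation}
For an operator algebra, $\sigma$ may be taken to be the inclusion in $B(\fH)$, and for a unital $C^*$-algebra one may also take $e \in X$. For a TRO, $\sigma$ may be taken to preserve the product $xy^*z$.
\end{theorem}

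None of the three powers of $\ep$ can be improved, even for $X = \ell^\infty_2$ (Example \ref{sharp}).

The proofs of (ii) $\Rightarrow$ (i) and (iii) $\Rightarrow$ (i) in \cite{BSZ} rest on the innerness of derivations, on reduction theory, and on the abundance of projections in a von Neumann algebra. These tools are missing in a non-self-adjoint algebra, and we use numerical ranges and almost norming vectors in their place. In Section \ref{S:column} we show that (iii) implies (ii) on every operator space. Condition (ii) is treated in Section \ref{S:algebra} for algebras and in Section \ref{S:TRO} for TROs. Section \ref{S:pseudo} treats (iv) and completes the proofs, and Section \ref{S:examples} contains the examples.

We close with some remarks on earlier work. For the theory of complete one-sided $M$-projections see \cite{BEZ,BZ}, and \cite{BNPS} for real scalars. We know of no previous answer to the question of \cite{BSZ}. The equivalence of (i) and (vi) is elementary, and for TROs the equivalence with (v) follows from a theorem of Paschke (\cite{Pas}, Theorem 2.8). Left $M$-projections are Hermitian (\cite{BSZ}, Lemma 4.4), and this observation is the starting point of Section \ref{S:algebra}. Hermitian projections on $B(\fH)$ and on $C^*$-algebras were later studied under the name `bicircular' \cite{SZ,FI}. Lemmas \ref{corner} and \ref{commute} are quantitative substitutes for two known facts: Hermitian operators commute with classical $M$-projections (see \cite{HWW}), and isometries respect the partial Jordan triple product (see \cite{KU,AS}). Lemma \ref{norming} is an approximate form of Zarikian's `peaking' lemmas in Section 6 of \cite{BSZ}. Stability results of a related kind, for almost completely isometric isomorphisms, are proved in \cite{RR}.

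\section{Numerical Ranges and Second Duals} \label{S:prelim}

Throughout, $P$ is an idempotent linear map on a nonzero operator space $X$, and $Q = Id - P$. We write $L_a$ for left multiplication by $a$, and $|x|^2 = x^*x$. The symbol $O(t)$ denotes a scalar, vector or operator whose norm is at most an absolute constant times $t$. We always assume that $\ep > 0$, and that $\ep$ is smaller than a suitable absolute constant. We shall use repeatedly that, for $t \geq 0$, an estimate $t = O(s + \sqrt{\ep t})$ implies $t = O(s + \ep)$.

For a bounded operator $R$ on a Banach space $X$, let
\[
V(R) = \{\varphi(R): \varphi \in B(X)^*,\ \|\varphi\| = \varphi(Id) = 1\}, \qquad h(R) = \max_{z \in V(R)} |\Imag z|.
\]
Thus $h(R)$ measures the failure of $R$ to be Hermitian. We need three standard facts (\cite{BD}, \S\S 3, 4 and 9).
\begin{itemize}
\item[(N1)] $\|\exp(itR)\| \leq \exp(|t|h(R))$ for $t \in \mathbb{R}$.
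\item[(N2)] $\|R\| \leq 3\max\{|z|: z \in V(R)\}$.
\item[(N3)] If for each unit vector $x \in X$ one chooses any $f_x \in X^*$ with $\|f_x\| = f_x(x) = 1$, then $V(R)$ is the closed convex hull of the numbers $f_x(Rx)$.
\end{itemize}
On a Hilbert space one has moreover $\|T\| \leq 2\sup_{\|\xi\|=1}|\ip{T\xi}{\xi}|$.

\begin{lemma} \label{nearproj}
Let $T \in B(\fK)$ satisfy $\|T\| \leq 3$ and $\|(1-T)^*T\| \leq \gamma$. Then $T = p + O(\gamma)$ for a projection $p \in B(\fK)$. If $\gamma$ is small, then $p \in C^*(1,T)$.
\end{lemma}

\begin{proof}
The operators $T$ and $(1-T)^*T$ have the same imaginary part. So $a = \Real T$ satisfies $\|T-a\| \leq \gamma$, and hence $a - a^2 = O(\gamma)$. A real number $t$ is within $2|t-t^2|$ of $\{0,1\}$, so we may take $p = \chi_{[1/2,\infty)}(a)$. If $\gamma$ is small, then $1/2$ is not in the spectrum of $a$.
\end{proof}

\begin{lemma} \label{bidual}
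If $P$ is bounded and satisfies {\rm (ii)$_\ep$} or {\rm (iv)$_\ep$}, then $P^{**}$ satisfies the same condition on $X^{**}$.
\end{lemma}

\begin{proof}
Forming rows and columns commutes isometrically with taking second duals. The first assertion follows since $\nu^c_{P^{**}} = (\nu_P^c)^{**}$, and the bounds of an isomorphic embedding pass to its second adjoint. For the other, the unit balls of $P^{**}X^{**}$ and $Q^{**}X^{**}$ are the weak$^*$ closures of those of $PX$ and $QX$, and the norm of a row is weak$^*$ lower semicontinuous.
\end{proof}

This lemma allows us to work in one of the following two situations.
\begin{itemize}
\item[(A)] $X \subset B(\fH)$ is an operator algebra containing a projection $u$ with $ux = x$ for all $x \in X$. We then put $\fK = u\fH$, and identify $B(\fK)$ with $uB(\fH)u$.
\item[(T)] $X = B(\fH,\fK) \oplus Y \subset B(\fH \oplus \fH',\fK \oplus \fK')$, where $\fH,\fK \neq 0$ and $Y \subset B(\fH',\fK')$ is a TRO. We then write $\pi:X \to B(\fH,\fK)$ for the first coordinate.
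\end{itemize}
Let us explain why (see \cite{BLM}, Chapters 2 and 8, for the background). If $X \subset B(\fH)$ is an operator algebra and $\mathcal{A} = C^*(1,X)$, then $X^{**}$ is the weak$^*$ closure of $X$ in the von Neumann algebra $\mathcal{A}^{**}$. A weak$^*$ limit point of a left contractive approximate identity is a contractive left identity of $X^{**}$, and hence a projection. So $X^{**}$ is as in (A). Moreover, the normal $*$-homomorphism $\mathcal{A}^{**} \to B(\fH)$ which fixes $\mathcal{A}$ carries an estimate $\|Px - ex\| \leq \delta\|x\|$, with $e$ a projection in $\mathcal{A}^{**}$, to the same estimate in $B(\fH)$. The projections which we construct in situation (A) come from Lemma \ref{nearproj}, so they lie in the $C^*$-algebra generated by the algebra in question, and this remark applies to them.

If $X$ is a TRO with linking $C^*$-algebra $\mathcal{L}$, then $X^{**} = q\mathcal{L}^{**}q^\perp$ for a projection $q$. An irreducible representation of $\mathcal{L}$ which does not annihilate $X$ corresponds to a direct summand $B(\fK \oplus \fH)$ of $\mathcal{L}^{**}$, in which $q$ is the projection onto $\fK$. It thus exhibits $X^{**}$ in the form (T). Let $\pi_i:X^{**} \to B(\fH_i,\fK_i)$ be the resulting coordinate maps, one for each equivalence class of such representations, and put
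\begin{equation} \label{sigma}
\sigma(x) = \bigoplus_i \pi_i(x) \qquad (x \in X).
\end{equation}
The irreducible representations of $\mathcal{L}$ separate points. So $\sigma$ is a complete isometry which preserves $xy^*z$, and $\|\sigma(x)^*\sigma(y)\| = \|x^*y\|$.

\section{Column Contractions on General Operator Spaces} \label{S:column}

The result of this section uses no algebraic structure. The idea is to rotate $Qx$ from one entry of a column to the other by a long sequence of projections, as in the quantum Zeno effect \cite{MS}.

\begin{theorem} \label{Zeno}
Let $X$ be any operator space. If $P$ satisfies {\rm (iii)$_\ep$}, then it satisfies {\rm (ii)$_{\ep'}$} with $\ep' = O(\sqrt{\ep})$. In particular, {\rm (iii)} implies {\rm (ii)}.
\end{theorem}

\begin{proof}
Identify $C_2(X)$ with $\mathbb{C}^2 \otimes X$, so that $\tau_P^c = 1 \otimes P + E_{22} \otimes Q$, where the $E_{jk}$ are the matrix units. Scalar unitary matrices act isometrically on $C_2(X)$. Hence the map $\tau(q) = 1 \otimes P + q \otimes Q$ has norm at most $1+\ep$ for every rank one projection $q \in M_2$. Note that $\tau(q)\tau(q') = 1 \otimes P + qq' \otimes Q$, and that $\|Q\| \leq 3$.

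Fix $n \in \mathbb{N}$. Let $q_k$ be the projection onto $v_k = (\cos\frac{k\pi}{2n},\sin\frac{k\pi}{2n})$, for $0 \leq k \leq n$, and put $c = \cos^n\frac{\pi}{2n}$. Then $q_n \cdots q_1v_0 = cv_n$ and $q_0 \cdots q_{n-1}v_n = cv_0$. Therefore
\[
\tau(q_n)\cdots\tau(q_1)\col{x}{0} = \col{Px}{cQx}, \qquad
\tau(q_0)\cdots\tau(q_{n-1})\col{Px}{Qx} = \col{Px+cQx}{0}.
\]
Since $1-c \leq \pi^2/(8n)$, we obtain
\[
\|\nu_P^c(x)\| \leq (1+\ep)^n\|x\| + \frac{4}{n}\|x\|, \qquad
\|x\| \leq (1+\ep)^n\|\nu_P^c(x)\| + \frac{4}{n}\|x\|.
\]
Now take $n = \lceil \ep^{-1/2} \rceil$. For the last assertion let $\ep \to 0$.
\end{proof}

\begin{remark}
On a $C^*$-algebra, every linear map $\varphi$ with $\tau_\varphi^c$ contractive is a left multiplication (\cite{BSZ}, Lemma 4.1). This fails for unital operator algebras, so idempotence has to be used. Let $X = \spn\{1,E_{12}\} \subset M_2$, and for $x = \lambda 1 + \alpha E_{12}$ put $\varphi(x) = \alpha E_{12}/\sqrt{2}$. If $y \in X$, the second diagonal entry of $|\varphi(x)|^2 + |y|^2$ is at least the first. So this matrix has a top eigenvector $\xi = (\xi_1,\xi_2)$ with $|\xi_2| \geq |\xi_1|$. Then
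\[
\|x\xi\|^2 \geq |\lambda\xi_1 + \alpha\xi_2|^2 + |\lambda\xi_1|^2 \geq \tfrac12|\alpha\xi_2|^2 = \|\varphi(x)\xi\|^2.
\]
Thus $\tau_\varphi^c$ is contractive, although $\varphi(1) = 0$ and $\varphi \neq 0$.
\end{remark}

\section{One-Sided $M$-Projections on Operator Algebras} \label{S:algebra}

In this section and the next we assume that $P$ satisfies (ii)$_\ep$. Then so does $Q$, and $\|P\|,\|Q\| \leq 1+\ep$. Multiplying one entry of a column by a unimodular scalar does not change its norm, so
\begin{equation} \label{circle}
\|P + \lambda Q\| \leq (1+\ep)^2 \qquad (|\lambda| = 1).
\end{equation}
Put $\beta(x) = (Qx)^*Px$. Our first lemma holds in any concrete operator space.

\begin{lemma} \label{states}
There is an absolute constant $C_1$ for which the following hold.
\begin{itemize}
\item[(a)] If $\|x\| \leq 2$, there is a unit vector $\xi$ with $\|x\xi\|^2 \geq \|x\|^2 - C_1\ep$ and $|\ip{\beta(x)\xi}{\xi}| \leq C_1\ep$.
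\item[(b)] If $\|x\| = 1$ and $\omega$ is a state with $\omega(x^*x) = 1$, then
\[
|\Imag\omega(x^*Px)|^2 = |\Imag\omega(\beta(x))|^2 \leq C_1\ep\,|\omega(\beta(x))|.
\]
\end{itemize}
\end{lemma}

\begin{proof}
For a state $\omega$ put $a = \omega(|Px|^2 + |Qx|^2)$ and $c = \omega(\beta(x))$. When $|\lambda| = 1$ we have $\omega(|Px + \lambda Qx|^2) = a + 2\Real(\bar\lambda c)$. By \eqref{circle},
\[
a + 2|c| \leq (1+\ep)^4\|x\|^2, \qquad a + 2\Real c = \omega(x^*x).
\]
For (a), use (ii)$_\ep$ to choose a vector state with $a \geq (1-3\ep)\|x\|^2$. The first relation gives $c = O(\ep)$, and the second then gives $\omega(x^*x) = \|x\|^2 + O(\ep)$. For (b), subtracting the two relations gives $|c| - \Real c = O(\ep)$, and $(\Imag c)^2 \leq 2|c|(|c| - \Real c)$. Finally, $x^*Px - \beta(x) = |Px|^2$ is self-adjoint.
\end{proof}

Next we locate the projection. We apply (a) to a perturbation of $u$ of size comparable to $\ep$. This is large enough to steer the vector $\xi$, but changes $\beta$ only by $O(\ep)$.

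\begin{lemma} \label{Pu}
In situation {\rm (A)}, put $T = (Pu)u$ and $y = (Pu)u^\perp$. Then $T = p + O(\ep)$ for a projection $p \in C^*(u,T)$, and $y = O(\sqrt{\ep})$.
\end{lemma}

\begin{proof}
We have $T \in X \cap B(\fK)$, $Pu = T+y$ and $Qu = u-T-y$. Put
\[
G = (u-T)^*T, \qquad \gamma = \|G\|, \qquad \rho = \ep + \sqrt{\ep\gamma}.
\]
Since $G = u\beta(u)u$, Lemma \ref{states}(b), applied to $x = u$ and the vector states from $\fK$, shows that $\Imag T = \Imag G = O(\rho)$. Hence the element $w = T - T^2$ of $X$ satisfies $w = G + O(\rho)$.

Let $s = 2T-u$. Then $s^*s = u - 4\Real G$ and $\|s-s^*\| \leq 4\gamma$, so $ss^* = u + O(\gamma)$. Also $(P-Q)u = s+2y$ and $sy^* = 0$, so \eqref{circle} gives $ss^* + 4yy^* \leq (1+\ep)^4u$. Therefore
\begin{equation} \label{ybound}
\|y\|^2 = O(\ep + \gamma).
\end{equation}

We claim that $w = O(\rho)$. If $w \neq 0$, there are a scalar multiple $w_0$ of $w$ with $\|w_0\| = 1$, and a unit vector $\xi_0 \in \fK$, such that $\Real\ip{w_0\xi_0}{\xi_0} \geq 2/5$. Put $t = 10C_1\ep$, which we may suppose is at most $1/10$, and let $x = u + tw_0$. Then $\|x\|^2 \geq 1 + 4t/5$. The vector $\xi$ given by Lemma \ref{states}(a) therefore satisfies
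\[
1 + \tfrac{7}{10}t \leq \|x\xi\|^2 \leq \|u\xi\|^2 + 2t\Real\ip{w_0\xi}{\xi} + t^2.
\]
It follows that $\Real\ip{w_0\xi}{\xi} \geq 3/10$ and $\|u^\perp\xi\|^2 = O(\ep)$. By \eqref{ybound}, $y\xi = yu^\perp\xi = O(\rho)$. As $\beta(x) = \beta(u) + O(\ep)$, we get
\[
\ip{G\xi}{\xi} = \ip{(T+y)\xi}{(u-T-y)\xi} + O(\rho) = \ip{\beta(x)\xi}{\xi} + O(\rho) = O(\rho).
\]
Thus $\frac{3}{10}\|w\| \leq |\ip{w\xi}{\xi}| = O(\rho)$, as claimed.

Consequently $\gamma = O(\ep + \sqrt{\ep\gamma})$, so $\gamma = O(\ep)$. Now use \eqref{ybound} and Lemma \ref{nearproj}.
\end{proof}

To pass from $Pu$ to $P$ we need two lemmas on almost Hermitian operators.

\begin{lemma} \label{corner}
Let $X \subset B(\fH)$ be an operator space, let $R \in B(X)$, and let $q,r \in B(\fH)$ be projections with $qXr \subset X$. If $w \in X$ and $qw = wr = 0$, then $\|q(Rw)r\| \leq h(R)\|w\|$.
\end{lemma}

\begin{proof}
We may assume that $\|w\| = 1$, and that $q(Rw)r = cv$ with $c > 0$ and $\|v\| = 1$. Choose $g \in X^*$ with $\|g\| = g(v) = 1$, and put $f(x) = g(qxr)$. Then $\|v \pm iw\| = f(v \pm iw) = \|f\| = 1$ and $f(Rw) = c$. By (N3), $|\Imag f(Rv) \pm c| \leq h(R)$ for both signs. Hence $c \leq h(R)$.
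\end{proof}

\begin{lemma} \label{commute}
Let $X$ be an operator algebra containing a projection $p$, and let $\kappa > 0$. Suppose that $R \in B(X)$ satisfies $\|R\| \leq 1$, $h(R) \leq \kappa$ and $\|Rp\| \leq \kappa$. Then $R\Pi - \Pi R = O(\kappa^{1/4})$ for each of the four maps $\Pi:x \mapsto qxr$ with $q,r \in \{p,p^\perp\}$.
\end{lemma}

\begin{proof}
We may assume that $\kappa \leq 1$. Define contractive idempotents on $X$ by
\[
\Pi_2x = pxp, \qquad \Pi_1x = pxp^\perp + p^\perp xp, \qquad \Pi_0x = p^\perp xp^\perp.
\]
Put $t = \kappa^{1/4}$ and $U = \exp(itR)$. Then $\|U\| \leq 1 + O(\kappa)$ by (N1), and $Up = p + O(\kappa)$. So
\begin{equation} \label{Uw}
\|p + Uw\| \leq \|p + w\| + O(\kappa) \qquad (w \in \ball(X)).
\end{equation}
If $w \in \ball(\Pi_0X)$, then $\|p \pm w\| \leq 1$. Averaging $|p \pm Uw|^2$ over the two signs gives $\|p + |Uw|^2\| \leq 1 + O(\kappa)$, whence $(Uw)p = O(\sqrt{\kappa})$. The same argument with adjoints gives $p(Uw) = O(\sqrt{\kappa})$.

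If $w \in \ball(\Pi_1X)$ and $|\lambda| = \sqrt{\kappa}$, then $|p + \lambda w|^2 = p + c + c^* + \kappa|w|^2$, where $c = \lambda pwp^\perp$. Since $\|p + c + c^*\| \leq 1 + \|c\|^2$, we have $\|p + \lambda w\| \leq 1 + \kappa$. By \eqref{Uw}, $\Real\big(\lambda\ip{(Uw)\xi}{\xi}\big) \leq O(\kappa)$ for all such $\lambda$ and all unit vectors $\xi$ in the range of $p$. Hence $p(Uw)p = O(\sqrt{\kappa})$.

We have shown that $\Pi_jU\Pi_k = O(t^2)$ for $j > k$. Since $U = Id + itR + O(t^2)$, it follows that $\Pi_jR\Pi_k = O(t)$ for $j > k$. So $R_m = \sum_{j-k=m}\Pi_jR\Pi_k$ is $O(t)$ for $m = 1,2$.

For $|\lambda| = 1$, the map $W_\lambda = \sum_j\lambda^j\Pi_j$ sends $x$ to $(\lambda p + p^\perp)x(\lambda p + p^\perp)$, and so is a surjective isometry of $X$. Therefore $W_\lambda RW_\lambda^{-1} = \sum_{m=-2}^2\lambda^mR_m$ has the same numerical range as $R$. If $\varphi \in B(X)^*$ and $\|\varphi\| = \varphi(Id) = 1$, the trigonometric polynomial $\Imag\sum_m\lambda^m\varphi(R_m)$ is thus bounded by $\kappa$, and its coefficients give
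\[
|\varphi(R_m) - \overline{\varphi(R_{-m})}| \leq 2\kappa.
\]
By (N2), $R_{-1}$ and $R_{-2}$ are $O(t)$ as well. Hence $\Pi_jR\Pi_k = O(t)$ whenever $j \neq k$. By Lemma \ref{corner}, the two blocks of $R$ between $pXp^\perp$ and $p^\perp Xp$ have norm at most $\kappa$. So all off-diagonal blocks of $R$, relative to the four corners, are $O(t)$.
\end{proof}

\begin{lemma} \label{twovalues}
In situation {\rm (A)}, let $p \in X$ be a projection, and put $p' = u-p$, $D = P - L_p$ and $\mu = \max\{\|Dp\|,\|Dp'\|\}$. Then
\[
h(D) = O\big(\sqrt{\ep\|D\|}\big) \qquad \mbox{and} \qquad \|D\| = O(\ep + \mu).
\]
\end{lemma}

\begin{proof}
Write $d = \|D\|$, so that $d \leq 3$. Note that $p'$ is a projection in $X$, and that $Q = L_{p'} - D$. If $\|x\| = 1$, then $\beta(x) = (p'x - Dx)^*(px + Dx) = O(d)$. Choose a state $\omega$ with $\omega(x^*x) = 1$, and let $f_x = \omega(x^*\,\cdot\,)$. By Lemma \ref{states}(b), $\Imag f_x(Dx) = \Imag\omega(x^*Px) = O(\sqrt{\ep d})$. The first estimate now follows from (N3).

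For the second we may assume that $d > 0$ and that $\mu$ is small. We claim that
\begin{equation} \label{below}
\|w\| \leq 20\|Pw\| \qquad (w \in pXp \ \mbox{ or } \ w \in pXp^\perp).
\end{equation}
Let $\|w\| = 1$. There is a scalar $\lambda$ with $|\lambda| \leq 1$ and
\[
\|p + \lambda w\| \geq \left\|\col{p}{\lambda w}\right\| + \frac18.
\]
Indeed, if $w \in pXp^\perp$ and $\lambda = 1$, the two norms are $\sqrt{2}$ and $1$. If $w \in pXp$, then $w$ has numerical radius at least $1/2$. So for some $\lambda$ of modulus $1/2$ the first norm is at least $5/4$, while the second is at most $\sqrt{5}/2$. Now $Qp = -Dp$, so the displayed column is within $2(\mu + \|Pw\|)$ of $\nu_P^c(p + \lambda w)$. By (ii)$_\ep$ we get $1/8 \leq 2\mu + 2\|Pw\| + O(\ep)$, which proves \eqref{below}.

Put $\kappa = (h(D) + \mu + \ep)/d$, and apply Lemma \ref{commute} to $R = D/d$. Let $\Pi$ be $x \mapsto pxp$ or $x \mapsto pxp^\perp$. Since $\Pi$ commutes with $L_p$,
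\[
P\Pi Q = (P\Pi - \Pi P)Q = (D\Pi - \Pi D)Q = O(d\kappa^{1/4}).
\]
By \eqref{below}, $\Pi Q = O(d\kappa^{1/4})$. Adding the two choices of $\Pi$ gives $L_pQ = O(d\kappa^{1/4})$. The same reasoning, with $(Q,p',-D)$ in place of $(P,p,D)$, gives $L_{p'}P = O(d\kappa^{1/4})$. But $D = L_{p'}P - L_pQ$, so $d = O(d\kappa^{1/4})$. Thus $\kappa$ is bounded below by a positive absolute constant. This says that $d = O(\sqrt{\ep d} + \mu + \ep)$, and so $d = O(\ep + \mu)$.
\end{proof}

\begin{theorem} \label{algebra}
Let $X \subset B(\fH)$ be an operator algebra with a left contractive approximate identity. If $P$ satisfies {\rm (ii)$_\ep$}, then there is a projection $e \in B(\fH)$ with $Px = ex + O(\ep)$ for all $x \in \ball(X)$.
\end{theorem}

\begin{proof}
By Section \ref{S:prelim} we may work in situation (A). Let $T$, $y$ and $p$ be as in Lemma \ref{Pu}. We show that $e = p$ works.

First we arrange that $p \in X$. The spectrum of $T$ lies within $O(\ep)$ of $\{0,1\}$. Let $b$ be the Riesz idempotent of $T$ for the circle $|z-1| = 1/2$. Then $b = p + O(\ep)$. By Runge's theorem $b$ is a limit of polynomials in $T$ without constant term, so $b \in X \cap B(\fK)$. The operator
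\[
g = pb + (1-p)(1-b) = 1 + (2p-1)(b-p)
\]
equals $1 + O(\ep)$, commutes with $u$, and satisfies $gb = pg$. So the algebra $gXg^{-1}$ is as in (A), with the same $u$, and it contains $p$. The idempotent $gxg^{-1} \mapsto g(Px)g^{-1}$ satisfies (ii)$_{\ep'}$ with $\ep' = O(\ep)$, and sends $u$ to $Pu + O(\ep)$. The conclusions of Lemma \ref{Pu} (with the same $p$) and the estimate to be proved are unaffected by this change. So we may assume that $p \in X$.

We use the notation of Lemma \ref{twovalues}. Applying $Q$ to $Pu = p + y + O(\ep)$ gives $Dp = -Qp = Qy + O(\ep)$. Since $Du = y + O(\ep)$, we also have $Dp' = Py + O(\ep)$. So $\mu = O(\sqrt{\ep})$, and Lemma \ref{twovalues} gives $D = O(\sqrt{\ep})$. Then $Dy = O(\ep)$, and therefore
\[
Dp = p'y + O(\ep), \qquad Dp' = py + O(\ep).
\]
As $yu = 0$, we have $p'y = p^\perp(p'y)p^\perp$. Lemma \ref{corner}, with $w = p$ and $q = r = p^\perp$, now gives $\|p'y\| \leq h(D) + O(\ep)$. Interchanging $p$ and $p'$ gives the same bound for $\|py\|$. Hence $\mu \leq h(D) + O(\ep)$. A second application of Lemma \ref{twovalues} yields $\|D\| = O(\ep + \sqrt{\ep\|D\|})$, so that $D = O(\ep)$.
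\end{proof}

\section{One-Sided $M$-Projections on TROs} \label{S:TRO}

A TRO has no identity to perturb, but its second dual contains many rank one operators. We continue to assume (ii)$_\ep$, and we put
\[
\theta = \sup\{\|(Qx)^*Py\|: x,y \in \ball(X)\} \leq 4, \qquad \rho = \ep + \theta\sqrt{\ep}.
\]
The three lemmas which follow concern situation (T). For $\xi \in \fH$ and $\zeta \in \fK$, let $\zeta \otimes \xi \in B(\fH,\fK) \subset X$ be the operator $\ip{\,\cdot\,}{\xi}\zeta$. For a unit vector $\xi \in \fH$ define $T_\xi \in B(\fK)$ by
\begin{equation} \label{Txi}
T_\xi\zeta = \big(P(\zeta \otimes \xi)\big)\xi.
\end{equation}

\begin{lemma} \label{rankone}
Let $\xi \in \fH$ and $\zeta \in \fK$ be unit vectors.
\begin{itemize}
\item[(a)] There is a projection $e_\xi \in B(\fK)$ with $T_\xi = e_\xi + O(\rho)$.
\item[(b)] If $w \in \ball(X)$, $w\xi = 0$ and $w^*\zeta = 0$, then $\ip{(Pw)\xi}{\zeta} = O(\rho)$.
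\end{itemize}
\end{lemma}

\begin{proof}
Let $w$ be as in (b), and put $v = \zeta \otimes \xi$ and $x = v + \lambda w$, where $|\lambda| = 1/2$. If $q$ is the projection onto $\mathbb{C}\xi$, then $q \leq x^*x \leq q + \frac14q^\perp$. So the vector given by Lemma \ref{states}(a) is within $O(\sqrt{\ep})$ of a unimodular multiple of $\xi$. Since $\|\beta(x)\| \leq \theta$, we conclude that
\begin{equation} \label{vw}
\ip{(Pv + \lambda Pw)\xi}{(Qv + \lambda Qw)\xi} = \ip{\beta(x)\xi}{\xi} = O(\rho).
\end{equation}
For $w = 0$ this reads $\ip{(1-T_\xi)^*T_\xi\zeta}{\zeta} = O(\rho)$. As $\zeta$ is arbitrary, (a) follows from Lemma \ref{nearproj}. In general, the coefficients of $\lambda$ and $\bar\lambda$ in \eqref{vw} are $O(\rho)$. These are $\ip{(Pw)\xi}{(Qv)\xi}$ and $\ip{(Pv)\xi}{(Qw)\xi}$. Since $(Qw)\xi = -(Pw)\xi$ and $(Pv)\xi + (Qv)\xi = \zeta$, we obtain (b).
\end{proof}

For a unit vector $\xi \in \fH$ define $D_\xi:X \to B(\fH,\fK)$ by $D_\xi(x) = \pi(Px) - e_\xi\pi(x)$. We control these maps by the number
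\[
m = \sup\{\|(Px)\xi\|: x \in \ball(X),\ \xi \in \ball(\fH),\ x\xi = 0\}.
\]

\begin{lemma} \label{coarse}
We have $m = O(\sqrt{\rho})$, and $D_{\xi_0} = O(m + \rho)$ for every unit vector $\xi_0 \in \fH$.
\end{lemma}

\begin{proof}
Suppose that $\|x\| \leq 1$, $\|\xi\| = 1$, $x\xi = 0$ and $t = \|(Px)\xi\| > 0$. Let $\zeta = t^{-1}(2e_\xi - 1)(Px)\xi$, a unit vector, and let $v = \zeta \otimes \xi$. Since $vx^* = 0$, we have $\|v + tx\|^2 \leq 1 + t^2$. On the other hand,
\[
\big((P-Q)(v + tx)\big)\xi = (2T_\xi - 1)\zeta + 2t(Px)\xi = (t^{-1} + 2t)(Px)\xi + O(\rho).
\]
By \eqref{circle}, and because $t \leq 2$, we get $1 + 2t^2 \leq 1 + t^2/2 + O(\rho)$. This proves the first assertion.

For any $x \in \ball(X)$ and unit $\xi \in \fH$, the element $x - (x\xi) \otimes \xi$ is a contraction which annihilates $\xi$. Hence
\begin{equation} \label{local}
\|(Px)\xi - T_\xi x\xi\| \leq m.
\end{equation}
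Let $\xi_1 \in \fH$ be a unit vector, and write $\xi = c\xi_1 + \xi_2$ with $\xi_2 \perp \xi_1$. For $x = \zeta \otimes \xi_1$ with $\|\zeta\| = 1$, we have $x\xi_2 = 0$, and so $\|(Px)\xi - cT_{\xi_1}\zeta\| \leq m$. Comparing with \eqref{local} gives $|c|\|T_\xi - T_{\xi_1}\| \leq 2m$. We can choose $\xi_1$ so that $|\ip{\xi}{\xi_1}|$ and $|\ip{\xi_0}{\xi_1}|$ are both at least $1/\sqrt{2}$. Thus $T_\xi = T_{\xi_0} + O(m) = e_{\xi_0} + O(m + \rho)$ for every unit $\xi$. Substituting this in \eqref{local} finishes the proof.
\end{proof}

Idempotence now removes the square root.

\begin{lemma} \label{fine}
We have $D_\xi = O(\rho)$ for every unit vector $\xi \in \fH$.
\end{lemma}

\begin{proof}
Write $D = D_\xi$ and $e = e_\xi$, so that $D = O(\sqrt{\rho})$ by Lemma \ref{coarse}. Let $x \in \ball(X)$. From $P^2 = P$ we get
\[
D(Px) = e^\perp\pi(Px) = e^\perp D(x), \qquad D(Qx) = -e\pi(Qx) = eD(x).
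\]
Let $\zeta$ be a unit vector in $e^\perp\fK$ or in $e\fK$, and put $a = Px$ or $a = Qx$ respectively. In either case
\[
\ip{D(x)\xi}{\zeta} = \ip{D(a)\xi}{\zeta} \qquad \mbox{and} \qquad \|a^*\zeta\| \leq \|D\|.
\]
Write $a = a_1 + a_2 + w$, where $a_1 = \zeta \otimes (a^*\zeta)$ and $a_2 = ((a - a_1)\xi) \otimes \xi$. All three terms are $O(1)$, and $w\xi = 0$, $w^*\zeta = 0$. We have $\|D(a_1)\| \leq \|D\|^2 = O(\rho)$. By Lemma \ref{rankone},
\[
D(a_2)\xi = (T_\xi - e)(a - a_1)\xi = O(\rho), \qquad \ip{D(w)\xi}{\zeta} = \ip{(Pw)\xi}{\zeta} = O(\rho).
\]
So $\ip{D(x)\xi}{\zeta} = O(\rho)$ for all such $\zeta$, and hence $D(x)\xi = O(\rho)$. If $x\xi = 0$, this says that $(Px)\xi = O(\rho)$. As $\xi$ was arbitrary, $m = O(\rho)$, and we apply Lemma \ref{coarse} again.
\end{proof}

\begin{theorem} \label{TRO}
Let $X$ be a TRO and let $\sigma$ be as in \eqref{sigma}. If $P$ satisfies {\rm (ii)$_\ep$}, then there is a projection $e$ with $\sigma(Px) = e\sigma(x) + O(\ep)$ for all $x \in \ball(X)$.
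\end{theorem}

\begin{proof}
The number $\theta$ is the same for $P^{**}$ as for $P$, by Goldstine's theorem and the separate weak$^*$ continuity of multiplication. Apply Lemma \ref{fine} to $P^{**}$ and each $\pi_i$, and let $e$ be the direct sum of the resulting projections. For $x \in \ball(X)$ we obtain $\sigma(Px) = e\sigma(x) + O(\rho)$ and $\sigma(Qx) = e^\perp\sigma(x) + O(\rho)$. Therefore $\theta = O(\rho) = O(\ep + \theta\sqrt{\ep})$. Since $\ep$ is small, $\theta = O(\ep)$, and so $\rho = O(\ep)$.
\end{proof}

\section{Approximate One-Sided Pseudo-Orthogonality} \label{S:pseudo}

We turn to condition (iv)$_\ep$. Let $X \subset B(\fH_1,\fH_2)$ be an operator space, and put $\eta = 2\sqrt{\ep} \leq 1/2$. Let $S_P$ be the set of unit vectors $\zeta \in \fH_2$ such that $\|x^*\zeta\|^2 \geq 1-\ep$ for some $x \in \ball(PX)$. Define $S_Q$ likewise, and put $S = S_P \cup S_Q$.

\begin{lemma} \label{norming}
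Suppose that $P$ satisfies {\rm (iv)$_\ep$}. Then $\|P\|,\|Q\| \leq (1-\eta)^{-1}$, and
\begin{equation} \label{S}
\|w\| \leq 4\sup_{\zeta \in S}\|w^*\zeta\| \qquad (w \in X).
\end{equation}
Moreover, for $x \in \ball(X)$,
\begin{equation} \label{eigen}
(Px)^*\zeta = x^*\zeta + O(\eta) \quad (\zeta \in S_P), \qquad (Px)^*\zeta = O(\eta) \quad (\zeta \in S_Q).
\end{equation}
\end{lemma}

\begin{proof}
If $x \in \ball(PX)$, $z \in \ball(QX)$ and $\|\zeta\| = 1$, then $\|x^*\zeta\|^2 + \|z^*\zeta\|^2 \leq (1+\ep)^2$. So $\|z^*\zeta\| \leq \eta$ when $\zeta \in S_P$, and $\|x^*\zeta\| \leq \eta$ when $\zeta \in S_Q$. Let $N$ be the supremum in \eqref{S}. If $Pw \neq 0$, then
\[
\|Pw\| = \sup_{\zeta \in S_P}\|(Pw)^*\zeta\| \leq N + \eta\|Qw\|.
\]
Symmetrically, $\|Qw\| \leq N + \eta\|Pw\|$. So $\|Pw\|$ and $\|Qw\|$ are both at most $N/(1-\eta)$. As $N \leq \|w\|$, all of the assertions follow.
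\end{proof}

\begin{theorem} \label{pseudo}
Theorems \ref{algebra} and \ref{TRO} remain true with {\rm (iv)$_\ep$} in place of {\rm (ii)$_\ep$}, and $O(\sqrt{\ep})$ in place of $O(\ep)$.
\end{theorem}

\begin{proof}
By Lemma \ref{norming}, $P$ is bounded. So it suffices to treat situations (A) and (T).

In situation (A), regard $X$ as a subspace of $B(\fH,\fK)$, and put $a = Pu$. By \eqref{eigen}, $a^*\zeta = \zeta + O(\eta)$ on $S_P$, and $a^*\zeta = O(\eta)$ on $S_Q$. If $x \in \ball(X)$, then $w = Px - ax$ lies in $X$, and $w^*\zeta = O(\eta)$ for all $\zeta \in S$. By \eqref{S},
\[
Px = ax + O(\eta) = Tx + O(\eta), \qquad \mbox{where } T = au \in B(\fK).
\]
Applied to a multiple of $a$, this gives $a = Ta + O(\eta)$, and so $T^2 = T + O(\eta)$. Hence $s = 2T-u$ is invertible in $B(\fK)$, with $s^{-1} = s + O(\eta)$. Also
\begin{align*}
\tfrac12(u + ss^*) &= TT^* + (u-T)(u-T)^*\\
&\leq (Pu)(Pu)^* + (Qu)(Qu)^* \leq (1+\ep)^2(1-\eta)^{-2}u.
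\end{align*}
So $s$ and $s^{-1}$ both have norm at most $1 + O(\eta)$. Thus $s^*s = u + O(\eta)$, and $s^* = s^{-1} + O(\eta) = s + O(\eta)$. It follows that $(u-T)^*T = O(\eta)$, and Lemma \ref{nearproj} provides the required projection.

In situation (T), let $r$ and $r'$ be the projections onto $\fK$ and $\fH$, so that $rx = xr'$ for $x \in X$. Fix a unit vector $\xi_0 \in \fH$, and let $T = T_{\xi_0}$ be as in \eqref{Txi}. Applying \eqref{S} and \eqref{eigen} to the operators $\zeta_0 \otimes \xi_0$, we find that
\begin{equation} \label{SK}
\|\zeta_0\| \leq 4\sup_{\zeta \in S}|\ip{\zeta_0}{r\zeta}| \qquad (\zeta_0 \in \fK),
\end{equation}
\begin{equation} \label{Teigen}
T^*r\zeta = r\zeta + O(\eta) \quad (\zeta \in S_P), \qquad T^*r\zeta = O(\eta) \quad (\zeta \in S_Q).
\end{equation}
For $x \in \ball(X)$ and $\xi \in \ball(\fH)$, \eqref{eigen} and \eqref{Teigen} give $\ip{(Px)\xi - Tx\xi}{r\zeta} = O(\eta)$ for all $\zeta \in S$. By \eqref{SK}, $\pi(Px) = T\pi(x) + O(\eta)$.

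It remains to see that $T$ is within $O(\eta)$ of a projection. Let $\zeta \in S_P$ and $\zeta' \in S_Q$, and choose $x \in \ball(PX)$ with $\|x^*\zeta\|^2 \geq 1-\ep$. Then $\|\zeta - xx^*\zeta\|^2 \leq \ip{(1-xx^*)\zeta}{\zeta} \leq \ep$, so
\[
\ip{r\zeta}{r\zeta'} = \ip{rxx^*\zeta}{\zeta'} + O(\eta) = \ip{r'x^*\zeta}{x^*\zeta'} + O(\eta) = O(\eta).
\]
By \eqref{Teigen} we get $\ip{T^*r\zeta}{(1-T^*)r\zeta'} = O(\eta)$. For the other pairs $\zeta,\zeta' \in S$ the same estimate is immediate from \eqref{Teigen}. Using \eqref{SK} in each variable, we conclude that $(1-T)T^* = O(\eta)$. Now apply Lemma \ref{nearproj} to $T^*$. For a general TRO, take the direct sum of the projections so obtained for the maps $\pi_i$.
\end{proof}

We can now prove the two theorems of the introduction.

\begin{proof}[Proof of Theorem \ref{stable}]
Estimate \eqref{concl2}, with $\sigma$ as described, is given by Theorems \ref{algebra} and \ref{TRO} under (ii)$_\ep$, by these and Theorem \ref{Zeno} under (iii)$_\ep$, and by Theorem \ref{pseudo} under (iv)$_\ep$. Since $\|\sigma(x)^*\sigma(y)\| = \|x^*y\|$, it implies \eqref{concl1} after enlarging $C$. If $X$ is a $C^*$-algebra with identity $u$, put $T = Pu$. Then $P = L_T + O(\delta)$ by \eqref{concl2}, and $(u-T)^*T = O(\delta)$ by \eqref{concl1}. By Lemma \ref{nearproj}, $T$ is within $O(\delta)$ of a projection in $X$, and we enlarge $C$ once more.
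\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Clearly (i) $\Rightarrow$ (v) $\Rightarrow$ (iii). Also (i) $\Rightarrow$ (iv), since under (i) the two entries of the row have orthogonal ranges. Theorem \ref{Zeno} gives (iii) $\Rightarrow$ (ii). Letting $\ep \to 0$ in \eqref{concl1} shows that each of (ii) and (iv) implies (vi). If (vi) holds, then the projection onto the closed span of $(PX)\fH$ satisfies (i). Finally, (i) implies that $\nu_P^c$ is a complete isometry, which in turn implies (ii).
\end{proof}

In \cite{BEZ}, a closed subspace $J \subset X$ is called a \emph{(complete) right $M$-ideal} if $J^{\perp\perp}$ is the range of a (complete) left $M$-projection on $X^{**}$. Both of our classes are closed under taking second duals, so we obtain:

\begin{corollary}
In a TRO, or in an operator algebra with a left contractive approximate identity, every right $M$-ideal is a complete right $M$-ideal.
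\end{corollary}

\section{Sharpness of the Exponents and of the Hypotheses} \label{S:examples}

One commutative example accounts for all three exponents.

\begin{example} \label{sharp}
In Theorem \ref{stable} one cannot replace $C\ep$ by $o(\ep)$, nor $C\sqrt{\ep}$ by $o(\sqrt{\ep})$, in either \eqref{concl1} or \eqref{concl2}.
\end{example}

\begin{proof}
On $\ell^\infty_2$ let $P(a,b) = (a,ta)$, where $t > 0$ is small, so that $Q(a,b) = (0,b-ta)$. Since $P$ is within $t$ of multiplication by $(1,0)$, it satisfies (ii)$_\ep$ with $\ep = O(t)$. For $x = (a,b)$ and $y = (c,d)$,
\[
\left\|\col{Px}{y}\right\|^2 = \max\{|a|^2 + |c|^2,\ t^2|a|^2 + |d|^2\} \leq (1+t^2)\left\|\col{x}{y}\right\|^2.
\]
The row with entries $(a,ta)$ and $(0,d)$ has squared norm at most $(1+t^2)\max\{|a|,|d|\}^2$. So (iii)$_\ep$ and (iv)$_\ep$ hold with $\ep = t^2$. Taking $x = (1,0)$ and $y = (0,1)$ in \eqref{concl1} forces $\delta \geq t$. So does \eqref{concl2}, since it implies $\|P-Q\| \leq 1 + 2\delta$, whereas $(P-Q)(1,-1) = (1,1+2t)$.
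\end{proof}

In the remaining examples we use that a complete left $M$-projection on any operator space satisfies both (ii) and (iv) (\cite{BSZ}, Section 6).

\begin{example} \label{right}
On three-dimensional operator algebras with a right identity of norm one, none of {\rm (ii)}, {\rm (iii)} and {\rm (iv)} implies that $P$ is a complete left $M$-projection.
\end{example}

\begin{proof}
Given an operator space $Y \subset B(\fH)$ with basis $y_1,y_2$, let $X$ consist of the matrices
\[
(y,\lambda) = \begin{bmatrix} 0 & y\\ 0 & \lambda 1\end{bmatrix} \qquad (y \in Y,\ \lambda \in \mathbb{C}).
\]
This is an operator algebra with right identity $(0,1)$, and $\|(y,\lambda)\|^2 = \|y\|^2 + |\lambda|^2$. Define $P(\alpha_1y_1 + \alpha_2y_2,\lambda) = (\alpha_1y_1,0)$.

First take $y_j = E_{1j} \oplus E_{j1} \in M_2 \oplus M_2$. Then the norms of $X$ and $C_2(X)$ are the Euclidean norms of the coefficients, so (ii) and (iii) hold. But $\|y_1\| = \|y_2\| = 1$ and $\left\|\row{y_1}{y_2}\right\| = \sqrt{2}$, so (iv) fails.

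Next take $y_1 = (\sqrt{2},1,0)$ and $y_2 = (0,1,\sqrt{2})$ in $\ell^\infty_3$, as in \cite{BSZ}, Remark 6.6. Then (ii) fails at $(y_1+y_2,0)$, where the two norms are $2$ and $\sqrt{2}$. To verify (iv), suppose that $2|\alpha_1|^2 \leq 1$ and $2|\alpha_2|^2 + |\lambda|^2 \leq 1$. Apart from zero columns, the row with entries $(\alpha_1y_1,0)$ and $(\alpha_2y_2,\lambda)$ is the direct sum of
\[
\begin{bmatrix} \sqrt{2}\alpha_1 & 0\\ 0 & \lambda\end{bmatrix}, \qquad
A = \begin{bmatrix} \alpha_1 & \alpha_2\\ 0 & \lambda\end{bmatrix}, \qquad
\begin{bmatrix} 0 & \sqrt{2}\alpha_2\\ 0 & \lambda\end{bmatrix}.
\]
The outer two are plainly contractions. The diagonal entries of $1 - A^*A$ are at least $1/2$ and $|\alpha_2|^2$, and its off-diagonal entries have modulus at most $|\alpha_2|/\sqrt{2}$. So $A$ is a contraction too.
\end{proof}

Finally, an identity does not make up for the lack of an associative product.

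\begin{example} \label{Jordan}
There is a four-dimensional operator system, closed under the Jordan product, with a left $M$-projection which is not complete.
\end{example}

\begin{proof}
Let $j(a) = a \oplus a^t$ for $a \in M_2$, let $X = j(M_2)$, and put $Pj(a) = j(E_{11}a)$. The first summand of $\nu_P^c(j(a))$ has norm $\|a\|$, and the second has norm $\max\{\|a^tE_{11}\|,\|a^tE_{22}\|\} \leq \|a\|$. So (ii) holds. The elements $j(E_{11}) \in PX$ and $j(E_{21}) \in QX$ have norm one, while the row which they form has norm $\sqrt{2}$. So (iv) fails.
\end{proof}

\end{document}
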